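\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ovl}{\overline}
\newcommand{\s}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\arc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
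\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Torsion pairs and their lattices for cluster categories of cyclically ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the torsion pairs in the Igusa--Todorov category of an arbitrary cyclically ordered set with an arbitrary admissible automorphism. For discrete cluster categories and their completions, with any number of accumulation points, we parametrise the torsion pairs by non-crossing families of subsets, and we deduce the co-t-structures and the recollements. We prove that the torsion pairs of these categories form a lattice if and only if the cyclic order has no gaps. In particular they do so in the Paquette--Y\i ld\i r\i m completion, where Franchini obtained lattices of t-structures and of co-t-structures. We also give a sufficient condition for the lattice property in any Hom-finite Krull--Schmidt triangulated category.
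\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $\K$ be a field. To a cyclically ordered set $Z$ with an admissible automorphism $\ph$, Igusa and Todorov attached in \cite{IT} a triangulated category $\C_\ph(Z)$. Its indecomposable objects are arcs with endpoints in $Z$, and the shift moves both endpoints by $\ph^{-1}$. When $\ph$ is the successor map, a finite set $Z$ gives a cluster category of type $A_n$, and a discrete subset of the circle with $m$ two-sided accumulation points gives the discrete cluster category $\C_m$. The whole circle with a rotation gives the continuous cluster categories of \cite{IT2}. Paquette and Y\i ld\i r\i m constructed in \cite{PY} a completion $\ovl\C_m$ of $\C_m$, in which arcs may also end at the accumulation points.

Torsion pairs were classified in terms of Ptolemy diagrams by Holm, J\o rgensen, and Rubey in type $A_n$ \cite{HJR}, by Ng for $\C_1$ \cite{N}, and by Chang, Zhou, and Zhu for $\C_2$ \cite{CZZ}. Gratz, Holm, and J\o rgensen treated all discrete subsets of the circle whose accumulation points are two-sided \cite{GHJ}. Coelho Sim\~oes and Pauksztello treated the categories generated by a spherical object \cite{CP}. All these categories have a Serre functor, while $\ovl\C_m$ does not. Franchini characterised the torsion classes of $\ovl\C_m$ by a Ptolemy condition and five limit conditions \cite[Theorem 7.1]{F}, and from this she obtained the t-structures, co-t-structures, and recollements.

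Our first result removes every hypothesis on $Z$ and $\ph$ from her theorem. We work with triangulated categories which have a \emph{strip model}, meaning that their indecomposable objects and morphisms are described by a strip in the square of a totally ordered set. This class contains $\ovl\C_m$, all the categories $\C_\ph(Z)$, the derived categories of totally ordered sets, and analogues of $\ovl\C_m$ in other Calabi--Yau dimensions.

\begin{introtheorem}[Proposition \ref{prop ptolemy}, Theorem \ref{thm torsion}]
In a category with a strip model, a subcategory is extension-closed if and only if it satisfies the Ptolemy condition. It is a torsion class if and only if it also satisfies the fountain condition and the leapfrog condition.
\end{introtheorem}

We call $(Z,\ph)$ a \emph{polygon} if $\ph$ sends each point either to itself or to its successor. Polygons cover the discrete cluster categories, their completions at any set of accumulation points, and the continuous cluster category $\C_{\id}(S^1)$. For polygons we turn the criterion above into a parametrisation, modelled on the description of finite Ptolemy diagrams by cliques in \cite{HJR}.

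\begin{introtheorem}[Theorem \ref{thm families}]\label{intro families}
The torsion pairs in the category of a polygon are in bijection with the non-crossing families of blocks such that the union of the blocks through any point has floors, and no arc crosses infinitely many pairwise disjoint blocks.
\end{introtheorem}

When $Z$ has no gaps, a subset has floors exactly when it is closed under anticlockwise limits. We next extend the classification of co-t-structures by alternating non-crossing partitions in \cite[Theorem 9.2]{F}.

\begin{introtheorem}[Theorem \ref{thm co-t}, Corollary \ref{cor co-t}]
The co-t-structures in the category of a polygon are in bijection with the locally finite non-crossing partitions of $Z$ whose non-singleton blocks $B$ have floors and satisfy $\ph B\subseteq B$. The recollements correspond to those for which these blocks also have ceilings and satisfy $\ph B=B$.
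\end{introtheorem}

The torsion pairs of a triangulated category are ordered by inclusion of torsion classes. In contrast with module categories, an intersection of two torsion classes need not be a torsion class. Broomhead, Pauksztello, and Ploog studied this problem for aisles in \cite{BPP}. Gratz and Zvonareva proved that the t-structures of $\C_m$ form a lattice \cite{GZ}, and Franchini proved the same for the t-structures and for the co-t-structures of $\ovl\C_m$ \cite[Theorem 10.3]{F}. Both proofs use the lattice of non-crossing partitions of a finite set. We decide the question for the poset of all torsion pairs.

\begin{introtheorem}[Theorem \ref{thm lattice}, Corollary \ref{cor sublattices}]\label{intro lattice}
The torsion pairs in a category with a strip model form a lattice if and only if the strip is complete; for a polygon this means that $Z$ has no gaps. In that case the t-structures and the co-t-structures are sublattices, and the functorially finite thick subcategories also form a lattice.
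\end{introtheorem}

Thus the torsion pairs form a lattice in $\ovl\C_m$ but not in $\C_m$. Theorems \ref{intro families} and \ref{intro lattice} go beyond \cite{F} already for $\ovl\C_1$. We also determine the polygons for which the lattice is complete, see Proposition \ref{prop complete lattice}.

One direction of Theorem \ref{intro lattice} has a version which needs no geometric model. We claim no converse in this generality.

\begin{introtheorem}[Theorem \ref{thm abstract}]
Let $\T$ be an essentially small, $\Hom$-finite, Krull--Schmidt triangulated category in which well-ordered chains of indecomposable objects have colimits. Then every precovering subcategory generates a torsion pair. If the dual hypothesis holds as well, the torsion pairs of $\T$ form a lattice.
\end{introtheorem}

\section{Background}\label{section background}

All triangulated categories $\T$ in this paper are essentially small, $\K$-linear, $\Hom$-finite, and Krull--Schmidt, with shift $\Sigma$. Subcategories are full and closed under isomorphisms, finite direct sums, and direct summands.

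\subsection{Torsion pairs}

An \emph{$\X$-precover} of $t\in\T$ is a morphism $x\to t$ with $x\in\X$ through which all morphisms from $\X$ to $t$ factor. The subcategory $\X$ is \emph{precovering} if all objects have $\X$-precovers; it suffices to check the indecomposable ones. The dual notion is \emph{preenveloping}, and \emph{functorially finite} means both. We write $\X^\perp$ and ${}^\perp\X$ for the $\Hom$-orthogonals.

A \emph{torsion pair} $(\X,\Y)$ consists of subcategories with $\Hom(\X,\Y)=0$ such that each $t\in\T$ lies in a triangle $x\to t\to y\to\Sigma x$ with $x\in\X$ and $y\in\Y$. Then $\Y=\X^\perp$ and $\X={}^\perp\Y$, and $\X$ is called a \emph{torsion class}. The pair is a \emph{t-structure} if $\Sigma\X\subseteq\X$, and a \emph{co-t-structure} if $\Sigma^{-1}\X\subseteq\X$. A subcategory $\Sc$ \emph{generates a torsion pair} if $({}^\perp(\Sc^\perp),\Sc^\perp)$ is one.

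\begin{proposition}[{\cite[Proposition 2.3]{IY}}]\label{prop IY}
The torsion classes of $\T$ are its extension-closed precovering subcategories.
\end{proposition}

As in \cite{F}, we identify the recollements of $\T$ with its functorially finite thick subcategories.

\subsection{Ordered sets}

Let $L$ be a totally ordered set. A subset $A\subseteq L$ \emph{has floors} if, for each $w\in L$, the set $\{a\in A\mid a\leq w\}$ is empty or has a greatest element. Having \emph{ceilings} is dual. Both properties pass to finite unions.

A \emph{gap} is a partition $L=L^-\sqcup L^+$ into non-empty sets with $L^-<L^+$, where $L^-$ has no greatest element and $L^+$ has no least element. An interval $[c,d]$ is a complete lattice exactly when no gap separates $c$ from $d$. In that case, a subset of $[c,d]$ has floors exactly when it contains the suprema of its non-empty subsets.

An automorphism $\rho$ of $L$ is \emph{archimedean} if for all $x,y\in L$ there is $n\geq0$ with $y<\rho^nx$. A \emph{cyclically ordered set} is a quotient $Z=L/\theta$ with $\theta$ archimedean. We regard the increasing direction as anticlockwise. Gaps of $Z$ are those of $L$, and a subset of $Z$ has floors or ceilings if its preimage in $L$ does.

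\section{The categories and their geometric models}

Here we introduce strip models and verify that the categories of the introduction have them. The picture is that of the derived category of type $A_n$ \cite{H} and of its continuous version \cite{IT2}.

\subsection{Strip models}

\begin{definition}\label{def strip}
A \emph{strip} consists of a totally ordered set $L$, an automorphism $\s$ of $L$ with $x<\s x$ for all $x$, and a group $G$ of permutations of
\[
\ovl M=\{(x,y)\in L^2\mid x\leq y\leq\s x\}
\]
of one of the following kinds, where $\rho$ and $\psi$ are automorphisms of $L$ commuting with $\s$.
\begin{enumerate}
\item[(a)] $G$ is trivial.
\item[(b)] $G$ is generated by $(x,y)\mapsto(\rho x,\rho y)$, and $\rho$ is archimedean.
\item[(c)] $G$ is generated by $(x,y)\mapsto(\psi y,\psi\s x)$, and $\rho=\psi^2\s$ is archimedean.
\end{enumerate}
The strip is \emph{complete} if each interval $[x,\s x]$ is a complete lattice.
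\end{definition}

We order $\ovl M$ componentwise, and put $M=\{(x,y)\mid x<y<\s x\}$ and $\partial M=\ovl M\setminus M$. The \emph{rows} and \emph{columns} of a subset $X\subseteq\ovl M$ are the sets $\{x\mid(x,b)\in X\}$ and $\{y\mid(a,y)\in X\}$, for $a,b\in L$. The \emph{hammock} of $t=(a,b)\in M$ and its closure are
\[
H(t)=(\s^{-1}b,a]\times(a,b]\subseteq M,\qquad R(t)=[\s^{-1}b,a]\times[a,b]\subseteq\ovl M.
\]
The set $H(t)$ is upward closed in $R(t)$. Each other point of $R(t)$ lies below one of the two \emph{boundary corners} $(\s^{-1}b,b)$ and $(a,a)$, which belong to $\partial M$. For $p,q\in H(t)$ we have $p\in H(q)$ if and only if $p\leq q$. The group $G$ acts freely, preserves the order and the relation $p\in H(q)$, and permutes the rows and columns.

\begin{definition}
A \emph{strip model} for $\T$ consists of a strip, a bijection $p\mapsto E_p$ from $M/G$ to a set of representatives of the indecomposable objects, and morphisms $f_{p,q}\colon E_p\to E_q$ for $p\in H(q)$. We require that $f_{gp,gq}=f_{p,q}$ for $g\in G$, and the following.
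\begin{enumerate}
\item[(M1)] The $f_{gp,q}$ with $g\in G$ and $gp\in H(q)$ form a basis of $\Hom(E_p,E_q)$.
\item[(M2)] The composite $f_{q,r}f_{p,q}$ is a non-zero multiple of $f_{p,r}$ if $p\in H(r)$, and is zero otherwise.
\end{enumerate}
\end{definition}

Subcategories $\X\subseteq\T$ then correspond to \emph{diagrams}, that is, to $G$-invariant sets $X$ with $\partial M\subseteq X\subseteq\ovl M$. We use a calligraphic letter for a subcategory and the same roman letter for its diagram.

\begin{remark}\label{rem duality}
Reversing the order of $L$, inverting $\s,\rho,\psi$, and exchanging the two coordinates gives a strip model for $\T^{\mathrm{op}}$. It is complete if and only if the original one is. Hence each statement below has a dual, in which floors become ceilings and precovers become preenvelopes.
\end{remark}

\subsection{The categories $\C_\ph(Z)$}

Let $Z=L/\theta$ be cyclically ordered. An \emph{admissible automorphism} is given by an automorphism $\ph$ of $L$ which commutes with $\theta$ and satisfies $x\leq\ph x\leq\ph^2x<\theta x$.

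We recall the construction of \cite{IT}; see also the overview in \cite{IT3}. There are objects $P_x=P_{\theta x}$ for $x\in L$, and symbols $e_{x,x'}=e_{\theta x,\theta x'}$ for $x\leq x'$, with $e_{x',x''}e_{x,x'}=e_{x,x''}$. A morphism $P_x\to P_{x'}$ is a possibly infinite linear combination of the $e_{\theta^nx,x'}$. The category $\C_\ph(Z)$ is the stable category of a Krull--Schmidt Frobenius category whose indecomposable objects are
\[
E(x,y)=\left(P_x\oplus P_y,\ \begin{pmatrix}0&e_{y,\theta x}\\ e_{x,y}&0\end{pmatrix}\right),\qquad \ph x\leq y,\quad \ph y\leq\theta x,
\]
subject to $E(x,y)=E(y,\theta x)$. Morphisms are the maps commuting with the displayed endomorphisms. The object $E(x,y)$ is projective-injective exactly when one of the two inequalities is an equality. Otherwise we call the image $\{x,y\}\subseteq Z$ an \emph{arc}. The shift acts on arcs by $\ph^{-1}$.

Put $\s=\ph^{-2}\theta$ and $\psi=\ph$. This is a strip of kind (c), with $\rho=\theta$. Writing $\arc{x,y}=(\ph x,y)$, the generator of $G$ is $\arc{x,y}\mapsto\arc{y,\theta x}$, the set $M/G$ is the set of arcs, and
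\begin{equation}\label{eq hammock}
\arc{x,y}\in H\arc{x',y'}\iff x\leq x',\quad \ph x'<y\leq y',\quad\ph y'<\theta x.
\end{equation}

\begin{proposition}
This strip gives a model for $\C_\ph(Z)$, with $E_{\arc{x,y}}=E(x,y)$.
\end{proposition}
\begin{proof}
For $p=\arc{x,y}\leq q=\arc{x',y'}$ in $\ovl M$, let $f_{p,q}=e_{x,x'}\oplus e_{y,y'}$. Then $f_{q,r}f_{p,q}=f_{p,r}$. The diagonal and antidiagonal parts of a morphism $E_p\to E_q$ are both morphisms. A diagonal matrix is a morphism exactly when, for each $n$, the coefficients of $e_{\theta^nx,x'}$ and $e_{\theta^ny,y'}$ agree, an undefined symbol having coefficient zero. An antidiagonal matrix becomes diagonal if we replace $p$ by $\arc{y,\theta x}$. So, in the Frobenius category, the morphisms $E_p\to E_q$ are the possibly infinite combinations of the $f_{gp,q}$ with $gp\leq q$.

Such a morphism factors through a projective-injective object exactly when each of its terms satisfies $gp\leq r\leq q$ for some $r\in\partial M$. One $r$ serves for all the terms, because the points $gp$ which occur have a greatest element. Such an $r$ exists exactly when $gp\notin H(q)$. This gives (M1) and (M2).
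\end{proof}

\subsection{Polygons and completions}

\begin{definition}
The pair $(Z,\ph)$ is a \emph{polygon} if $Z$ has at least four points and no element of $L$ lies strictly between some $x$ and $\ph x$. A point is \emph{fixed} if $\ph x=x$, and \emph{ordinary} otherwise. Two subsets of $Z$ \emph{cross} if there are four distinct points in cyclic order which belong alternately to the first and to the second. Two arcs are \emph{linked} if they cross or have a common fixed endpoint.
\end{definition}

The arcs of a polygon are the two-element subsets not of the form $\{x,\ph x\}$. For an arc $\gamma=\arc{a,b}$, the hammock of $\Sigma\gamma$ is
\begin{equation}\label{eq N}
N(\gamma)=\{\arc{x,y}\mid a<x\leq\ph^{-1}b,\ \ b<y\leq\ph^{-1}\theta a\}.
\end{equation}
It consists of one lift of each arc crossing $\gamma$, together with the points with $x=b$ if $b$ is fixed, and those with $y=\theta a$ if $a$ is fixed.

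The strip of a polygon is complete if and only if $Z$ has no gaps. Indeed, given a gap, choose $x\in L^-$ with $\theta x\in L^+$. Since $L^+$ has no least element, it also contains $\s x=\ph^{-2}\theta x$.

\begin{example}\label{ex completion}
Let $Z_0\subseteq S^1$ be an infinite discrete subset whose accumulation points are two-sided, and let $A$ be the set of accumulation points. Let $\ph$ be the successor map on $Z_0$ and the identity on $A$. Then $Z=Z_0\sqcup A$ is a polygon without gaps. The set $A$ may be infinite, for instance a Cantor set.
\end{example}

Suppose that $|A|=m$. Let $Z'$ be obtained from $Z$ by replacing each point of $A$ by a copy of $\Z$, and let $\ph'$ be its successor map. By definition, $\ovl\C_m$ is the Verdier quotient $\pi\colon\C_{\ph'}(Z')\to\C_{\ph'}(Z')/\D$, where $\D$ is given by the arcs with both endpoints in the same new copy of $\Z$.

By \cite[Corollary 3.11, Proposition 3.14]{PY}, the indecomposable objects of $\ovl\C_m$ are the arcs of $Z$, and $\Hom(\delta,\Sigma\gamma)$ has dimension at most one. It is non-zero in exactly three cases: the arcs cross; $\gamma$ is obtained by rotating $\delta$ anticlockwise about their only common endpoint, which is fixed; or $\gamma=\delta$ has two fixed endpoints. These are the cases in which $\delta$ has a lift in $N(\gamma)$.

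\begin{proposition}
If $|A|=m$, the strip of $(Z,\ph)$ gives a model for $\ovl\C_m$.
\end{proposition}
\begin{proof}
Let $c\colon L'\to L$ lift the collapsing map $Z'\to Z$, and choose a section $s$ of $c$ commuting with $\theta$. Then $s$ is strictly increasing, and $\ph x<y$ if and only if $\ph'sx<sy$. By \eqref{eq hammock}, the map $s\arc{x,y}=\arc{sx,sy}$ on $M$ preserves and reflects the relation $p\in H(q)$. Put $E_p=\pi E_{sp}$ and $f_{p,q}=\pi f_{sp,sq}$. Then (M2) is inherited.

For (M1), it remains to see that $f_{p,q}\neq0$. Otherwise $f_{sp,sq}$ factors through $\D$, so $sp\leq r\leq sq$ for some $r$ with $E_r\in\D$. Applying $c$ gives a point of $\partial M$ between $p$ and $q$, which is impossible as $p\in H(q)$.
\end{proof}

By the \emph{category of a polygon} we mean $\C_\ph(Z)$, or $\ovl\C_m$ when $Z$ is as in the proposition. We only use its strip model and the formula $\Sigma\gamma=\ph^{-1}\gamma$.

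\begin{example}
Let $\Lambda$ be totally ordered, and let $\mathcal H$ be the hereditary abelian category of finitely presented functors from $\Lambda^{\mathrm{op}}$ to vector spaces. Its indecomposables are the interval modules $I(x,y]$, for $x<y$ in $\{-\infty\}\sqcup\Lambda$. Order $L=\Z\times(\{-\infty\}\sqcup\Lambda)$ lexicographically, and put $\s(n,x)=(n+1,x)$. Assign $\Sigma^{2n}I(x,y]$ to $((n,x),(n,y))$ and $\Sigma^{2n+1}I(x,y]$ to $((n,y),(n+1,x))$. This is a strip model of kind (a) for $D^b(\mathcal H)$, since the axioms involve finitely many objects at a time and hold in type $A_n$ by \cite{H}.

For an automorphism $\alpha$ of $\Lambda$ and $d\geq1$, the orbit category $D^b(\mathcal H)/\Sigma^d\alpha$ is triangulated by \cite[Section 9]{K}. It inherits a model of kind (b) or (c), according to the parity of $d$. Taking for $\Lambda$ the set $Z$ of Example \ref{ex completion} with one fixed point removed, and $\alpha=\ph^{\pm1}$, gives analogues of $\ovl\C_m$ in Calabi--Yau dimension $1\pm d$. All these strips are complete exactly when $\Lambda$ has no gaps.
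\end{example}

Until Section \ref{section abstract}, the category $\T$ has a fixed strip model.

\section{Precovering and extension-closed subcategories}

We now translate the two conditions of Proposition \ref{prop IY} into properties of diagrams.

\subsection{Precovering subcategories}

\begin{lemma}\label{lem precovering}
A subcategory $\X$ is precovering if and only if $X\cap H(t)$ has a finite cofinal subset for each $t\in M$. The same holds with $R(t)$ in place of $H(t)$.
\end{lemma}
\begin{proof}
For a finite set $Q\subseteq X\cap H(t)$, let $f_Q\colon\bigoplus_{q\in Q}E_q\to E_t$ have components $f_{q,t}$. By (M1), each morphism from $\X$ to $E_t$ factors through some $f_Q$. So $E_t$ has a precover if and only if some $f_Q$ is one. By (M1) and (M2), the morphisms $E_p\to E_t$ factoring through $f_Q$ are spanned by the basis elements $f_{gp,t}$ for which $gp$ lies below a point of $Q$. Hence $f_Q$ is a precover if and only if $Q$ is cofinal. To pass between $H(t)$ and $R(t)$, add the boundary corners or discard the points outside $H(t)$.
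\end{proof}

Let $A_0,B_0\subseteq L$ be bounded. According to the kind of $G$, define $A,B\subseteq L$ as follows.
\begin{enumerate}
\item[(a)] $A=A_0$ and $B=B_0$.
\item[(b)] $A=\bigcup_{n\in\Z}\rho^nA_0$ and $B=\bigcup_{n\in\Z}\rho^nB_0$.
\item[(c)] $A=\bigcup_{n\in\Z}\rho^n(A_0\cup\psi B_0)$ and $B=\psi^{-1}A$.
\end{enumerate}
The \emph{grid} $\Gamma(A_0,B_0)=\partial M\cup\big((A\times B)\cap M\big)$ is a diagram containing $(A_0\times B_0)\cap M$. We call it \emph{finite} if $A_0$ and $B_0$ are finite.

\begin{lemma}\label{lem grids}
If $A_0$ and $B_0$ have floors, then $\Gamma(A_0,B_0)$ is precovering. Every diagram contained in a finite grid is precovering.
\end{lemma}
\begin{proof}
A bounded interval meets only finitely many $\rho$-translates of a bounded set. So in the first case $A$ and $B$ have floors, and $(A\times B)\cap H(t)$ is empty or has a greatest element. In the second case this set is finite. Now apply Lemma \ref{lem precovering}.
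\end{proof}

\subsection{Extension-closed subcategories}

\begin{definition}
A set $X$ with $\partial M\subseteq X\subseteq\ovl M$ is \emph{Ptolemy} if
\[
(x,y),(x',y')\in X\ \text{ and }\ x\leq x'\leq y\leq y'\leq\s x\quad\Longrightarrow\quad(x,y'),(x',y)\in X.
\]
\end{definition}

The inequalities say that the rectangle $[x,x']\times[y,y']$ lies in $\ovl M$. They hold for any two comparable points of a set $R(t)$. The condition is void unless $x<x'$ and $y<y'$, and then both given points lie in $M$. In particular grids are Ptolemy.

\begin{proposition}\label{prop ptolemy}
A subcategory $\X$ is extension-closed if and only if $X$ is Ptolemy.
\end{proposition}

The known cases in \cite{CP} and \cite[Section 6]{F} were proved by computing middle terms of triangles. We instead realise precovering Ptolemy diagrams as orthogonals, in the spirit of \cite{HJR,N}, and then restrict to finite grids. We need two lemmas.

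\begin{lemma}\label{lem complement}
For each $t\in M$ the set $\ovl M\setminus H(t)$ is Ptolemy.
\end{lemma}
\begin{proof}
Let $t=(a,b)$ and $x\leq x'\leq y\leq y'\leq\s x$. Suppose that $(x,y')\in H(t)$. If $a<y$, then $(x,y)\in H(t)$. Otherwise $x'\leq y\leq a$, and $(x',y')\in H(t)$. Now suppose that $(x',y)\in H(t)$. If $y'\leq b$, then $(x',y')\in H(t)$. Otherwise $b<y'\leq\s x$, and $(x,y)\in H(t)$.
\end{proof}

\begin{lemma}\label{lem staircase}
Let $X$ be Ptolemy and $t\in M$. Let $p=(x,y)$ and $p'=(x',y')$ be maximal elements of $X\cap R(t)$ with $x<x'$, so that $y'<y$. Put $w=(y',\s x)$. Then $w\in M$, $t\in H(w)$, and
\[
X\cap H(w)\ \subseteq\ Q(p,p'):=\{(u,v)\mid x<u<x',\ y'<v<y\}\ \subseteq\ H(w)\cap R(t).
\]
\end{lemma}
\begin{proof}
Write $t=(a,b)$. We have $x<x'\leq a\leq y'<y\leq b\leq\s x$ and $H(w)=(x,y']\times(y',\s x]$. This gives everything except the first inclusion.

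Let $(u,v)\in X\cap H(w)$, and put $u'=\min\{u,x'\}$ and $v'=\min\{v,y\}$. If $v>y$, then $x\leq u\leq y\leq v\leq\s x$, so the Ptolemy condition for $p$ and $(u,v)$ gives $(u,y)\in X$. In any case $(u,v')\in X$. If $u>x'$, then $x'\leq u\leq y'\leq v'\leq\s x'$, so the Ptolemy condition for $p'$ and $(u,v')$ gives $(x',v')\in X$. In any case $(u',v')\in X\cap R(t)$, with $u'>x$ and $v'>y'$. The maximality of $p$ forces $v'\neq y$, and that of $p'$ forces $u'\neq x'$. Hence $v<y$ and $u<x'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop ptolemy}]
\emph{Step 1.} The statement holds when $\X$ is precovering.

If $\X$ is extension-closed, then $\X={}^\perp(\X^\perp)$ by Proposition \ref{prop IY}. So $X$ is the intersection of the sets $\ovl M\setminus H(w)$ with $E_w\in\X^\perp$, and it is Ptolemy by Lemma \ref{lem complement}.

Conversely, let $X$ be Ptolemy and $t\in M\setminus X$. By Lemma \ref{lem precovering}, the maximal elements of $X\cap R(t)$ are finite in number and cofinal. There are at least two, since $t$ is the only point of $R(t)$ above both boundary corners. List them by increasing first coordinate, and take consecutive ones $p,p'$. No point of $Q(p,p')$ lies below a maximal element, so $X\cap Q(p,p')=\varnothing$. Lemma \ref{lem staircase} now gives $w$ with $E_w\in\X^\perp$ and $\Hom(E_t,E_w)\neq0$. Therefore $\X={}^\perp(\X^\perp)$, which is extension-closed.

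\emph{Step 2.} The general case.

By Step 1 and Lemma \ref{lem grids}, finite grids are extension-closed. Any finite subset of $M$ lies in a finite grid. Hence $X$ is extension-closed if and only if $X\cap\Gamma$ is so for every finite grid $\Gamma$, and likewise for the Ptolemy condition. Each $X\cap\Gamma$ is precovering, so Step 1 applies to it.
\end{proof}

\section{Torsion pairs}

We first characterise the torsion classes for any strip, and then parametrise them for polygons.

\subsection{Limit conditions}

\begin{definition}
We consider two conditions on a set $X$ with $\partial M\subseteq X\subseteq\ovl M$.
\begin{enumerate}
\item[(F)] \emph{Fountain condition.} All rows and columns of $X$ have floors.
\item[(LF)] \emph{Leapfrog condition.} Let $(x_n,y_n)_{n\geq1}$ be a sequence in $X\cap H(a,b)$, for some $(a,b)\in M$. If $(x_n)$ strictly increases and $(y_n)$ strictly decreases, then $(x_n)$ has an upper bound $x\leq a$ such that $(x,y_n)\in X$ for all large $n$. If $(x_n)$ strictly decreases and $(y_n)$ strictly increases, then $(y_n)$ has an upper bound $y\leq b$ such that $(x_n,y)\in X$ for all large $n$.
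\end{enumerate}
\end{definition}

\begin{theorem}\label{thm torsion}
A subcategory $\X$ is a torsion class if and only if $X$ is Ptolemy and satisfies \textup{(F)} and \textup{(LF)}.
\end{theorem}

\begin{lemma}\label{lem maximal}
Let $X$ be Ptolemy and satisfy \textup{(F)}. Then each point of $X\cap R(t)$ lies below a maximal element of $X\cap R(t)$.
\end{lemma}
\begin{proof}
Let $t=(a,b)$ and $(x,y)\in X\cap R(t)$. Put
\[
x^*=\max\{u\leq a\mid(u,y)\in X\},\qquad y^*=\max\{v\leq b\mid(x^*,v)\in X\}.
\]
Suppose that $(u,v)\in X\cap R(t)$ lies above $(x^*,y^*)$. The Ptolemy condition for $(x^*,y)$ and $(u,v)$ gives $(u,y)\in X$. Hence $u=x^*$, and then $v=y^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm torsion}]
By Propositions \ref{prop IY} and \ref{prop ptolemy}, we must show that a Ptolemy diagram is precovering exactly when it satisfies (F) and (LF).

Suppose that each $X\cap H(a,b)$ has a finite cofinal subset. A point of $H(a,b)$ with second coordinate $b$ lies only below points of $H(a,b)$ of the same form. Hence $\{x\leq a\mid(x,b)\in X\}$ has a greatest element. Columns are treated in the same way, so (F) holds. Given a sequence of the first type in (LF), some $(x,y)\in X\cap H(a,b)$ lies above infinitely many terms. Then $x$ bounds $(x_n)$, and $y\geq y_n$ for large $n$. The Ptolemy condition gives $(x,y_n)\in X$ for these $n$. The second type is symmetric.

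Conversely, assume (F) and (LF). The maximal elements of $X\cap H(t)$ are cofinal by Lemma \ref{lem maximal}. If there were infinitely many, we could choose a sequence of them with strictly monotone first coordinates. The second coordinates would be strictly monotone in the opposite direction, and (LF) would contradict maximality.
\end{proof}

\begin{remark}
For a complete strip, (F) says that rows and columns are closed under suprema. In (LF) one can take $x=\sup x_n$ and $y=\sup y_n$, by applying the condition to $H(\sup x_n,b)$ and $H(a,\sup y_n)$. For $\ovl\C_m$, the conditions (F) and (LF) play the roles of $(\ovl{\mathrm{PC}}3)$, $(\ovl{\mathrm{PC}}3')$ and of $(\ovl{\mathrm{PC}}2)$, $(\ovl{\mathrm{PC}}2')$ in \cite{F}. No counterpart of $(\ovl{\mathrm{PC}}1)$ is needed.
\end{remark}

\subsection{Non-crossing families}

Let $\T$ be the category of a polygon $(Z,\ph)$. We regard diagrams as sets of arcs.

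\begin{definition}\label{def family}
A \emph{non-crossing family} is a set $\B$ of subsets of $Z$, called \emph{blocks}, with the following properties.
\begin{enumerate}
\item Each block contains an arc, and no block is a set of exactly three ordinary points.
\item Distinct blocks do not cross, have no common fixed point, and are not contained in one another.
\end{enumerate}
We write $X_\B$ for the set of arcs contained in some block.
\end{definition}

\begin{theorem}\label{thm families}
The map $\B\mapsto(\X_\B,\X_\B^\perp)$ is a bijection onto the torsion pairs of $\T$ from the non-crossing families which satisfy the following.
\begin{enumerate}
\item[(B1)] For each $z\in Z$, the union of the blocks containing $z$ has floors.
\item[(B2)] No arc crosses infinitely many pairwise disjoint blocks.
\end{enumerate}
\end{theorem}

Two points $\arc{x,y}$ and $\arc{x',y'}$ with $x<x'$ and $y<y'$ span a rectangle in $\ovl M$ exactly when $x<x'\leq y<y'\leq\theta x$, with equality allowed only at fixed points. The two arcs are then linked. For crossing arcs, each pair of opposite sides of their quadrilateral arises as the other two corners of such a rectangle. For distinct arcs with a common fixed endpoint, the third side of their triangle arises. Thus $X$ is Ptolemy if and only if, for all linked $\gamma,\delta\in X$, it contains every arc contained in $\gamma\cup\delta$.

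\begin{lemma}\label{lem families}
The map $\B\mapsto X_\B$ is a bijection from non-crossing families to Ptolemy diagrams.
\end{lemma}
\begin{proof}
A \emph{component} of a diagram is a class of the equivalence relation on its arcs generated by being linked. Let $V(K)$ be the set of endpoints of the arcs of a component $K$.

\emph{Step 1.} The diagram $X_\B$ is Ptolemy.

If $\gamma\subseteq B$ and $\delta\subseteq B'$ are linked, then $B=B'$ by Definition \ref{def family}(2).

\emph{Step 2.} The map is injective.

By Step 1, each $V(K)$ lies in a block. Conversely, each block $B$ is covered by arcs in $B$ from a single component. This is clear if $|B|=2$. If $B$ has a fixed point $z$, take the arcs $\{z,b\}$ with $b\in B\setminus\{z\}$. Otherwise $|B|\geq4$, and we take the pairs in $B$ which cross another pair in $B$. They lie in one component, because the diagonals of a finite $n$-gon with $n\geq4$ are connected under crossing. Hence the blocks are the maximal sets of the form $V(K)$.

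\emph{Step 3.} If $X$ is Ptolemy and $K$ is a component, then $X$ contains all arcs contained in $V(K)$.

Suppose that $X$ contains all arcs contained in a set $C$, and that $\gamma\in X$ is linked to one of them, say $\delta$. By induction along chains of linked arcs, it suffices to show that $C\cup\gamma$ has the same property. Let $c\in C\setminus\gamma$. If $\gamma$ crosses $\delta$, join $c$ to the endpoint of $\delta$ on the other side of $\gamma$. If they share a fixed endpoint, join $c$ to that point. In both cases we get an arc of $X$ through $c$ which is linked to $\gamma$. So the arcs from $c$ to the endpoints of $\gamma$ are in $X$.

\emph{Step 4.} In the situation of Step 3, if $\gamma\in X$ is linked to an arc contained in $V(K)$, then $\gamma\in K$.

Suppose that $\gamma\notin K$, so that it is linked to no arc of $K$. Then no fixed endpoint of $\gamma$ lies in $V(K)$, and so $\gamma$ crosses $V(K)$. Each arc of $K$ lies on exactly one of the two closed sides of $\gamma$, and both sides occur. Arcs of $K$ on different sides neither cross nor share a fixed endpoint. This contradicts the connectedness of $K$.

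\emph{Step 5.} The map is surjective.

Let $K\neq K'$ be components of a Ptolemy diagram $X$. Suppose that $\gamma\subseteq V(K)$ and $\gamma'\subseteq V(K')$ are linked arcs. Steps 3 and 4 give $\gamma'\in K$ and $\gamma\in K'$, whence $K=K'$. So $V(K)$ and $V(K')$ do not cross and have no common fixed point. In particular, $V(K)\subseteq V(K')$ is only possible if $K$ is a single arc. Hence each $V(K)$ lies in a maximal such set. A component with only ordinary endpoints is a single arc or contains a crossing, so it does not have exactly three endpoints. The maximal sets $V(K)$ therefore form a non-crossing family $\B$, and $X=X_\B$ by Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm families}]
By Lemma \ref{lem families}, we must decide when $X=X_\B$ is precovering. The group $G$ exchanges rows and columns. Fix $z\in L$. The column $\{y\mid\arc{z,y}\in X\}$ agrees, on $[z,\theta z]$, with the preimage of $\{z\}\cup\bigcup_{B\ni z}B$, except possibly at $z$, $\ph z$, $\ph^{-1}\theta z$, and $\theta z$ when $z$ is ordinary. Adding or removing a point which has a predecessor does not affect having floors. So (B1) is equivalent to (F). We assume it from now on, and recall that every hammock has the form \eqref{eq N}.

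Suppose that $\gamma$ crosses pairwise disjoint blocks $B_1,B_2,\dots$, and choose arcs $\gamma_n\subseteq B_n$ crossing $\gamma$. They give points of $X\cap N(\gamma)$ in distinct rows and distinct columns. If this set had a finite cofinal subset, some $\delta$ in it would be strictly larger in both coordinates than infinitely many $\gamma_n$. Then $\delta$ would be linked to them, and a block containing $\delta$ would equal infinitely many $B_n$. So $X$ is not precovering.

Conversely, suppose that $X\cap N(\gamma)$ has no finite cofinal subset. By Lemma \ref{lem maximal} it has infinitely many maximal elements, and all but at most two of them cross $\gamma$. Choose among them a sequence with strictly monotone coordinates. This gives pairwise disjoint arcs $\gamma_n$ such that $\gamma_n$ separates $\gamma_i$ from $\gamma_j$ for $i<n<j$. Choose blocks $B_n\supseteq\gamma_n$. They are distinct, since $B_i=B_j$ would put the componentwise maximum of $\gamma_i$ and $\gamma_j$ in $X\cap N(\gamma)$. Hence $B_n$ crosses neither $\gamma_{n-1}$ nor $\gamma_{n+1}$, and lies weakly between them. The blocks $B_3,B_6,B_9,\dots$ are then pairwise disjoint and cross $\gamma$, so (B2) fails.
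\end{proof}

\section{Co-t-structures and recollements}

We keep the category $\T$ of a polygon $(Z,\ph)$. A partition of a cyclically ordered set is \emph{non-crossing} if no two blocks cross, and \emph{locally finite} if each two-element subset crosses only finitely many blocks. For a partition $\Pc$ of $Z$, let $\X_\Pc$ be given by the arcs contained in a block.

\begin{theorem}\label{thm co-t}
The map $\Pc\mapsto(\X_\Pc,\X_\Pc^\perp)$ is a bijection onto the co-t-structures of $\T$ from the locally finite non-crossing partitions of $Z$ whose non-singleton blocks $B$ have floors and satisfy $\ph B\subseteq B$. The subcategory $\X_\Pc$ is thick and functorially finite if and only if these blocks also have ceilings and satisfy $\ph B=B$.
\end{theorem}
\begin{proof}
If $z$ is ordinary, then $z,\ph z,\ph^2z,\ph^3z$ are distinct, because $Z$ has at least four points. Each arc $\gamma$ is linked to $\ph^{\pm1}\gamma$: the two arcs cross if both endpoints of $\gamma$ are ordinary, and share a fixed endpoint otherwise.

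Let $\B$ be a non-crossing family. By Steps 1 and 2 in the proof of Lemma \ref{lem families}, we have $\Sigma^{-1}\X_\B\subseteq\X_\B$ if and only if $\ph B\subseteq B$ for every block. The same holds for $\Sigma$ and $\ph^{-1}$. If $\ph B\subseteq B$ for every block, then two distinct blocks with a common ordinary point would share four points, and so would cross. Hence the blocks are disjoint, and adding singletons gives a non-crossing partition of $Z$. Conversely, a set $B$ with $|B|\geq2$ and $\ph B\subseteq B$ satisfies Definition \ref{def family}(1).

For disjoint blocks, (B1) says that each block has floors, and (B2) says that the partition is locally finite. The first assertion now follows from Theorem \ref{thm families}. By the dual of that theorem, $\X_\Pc$ is also preenveloping if and only if the blocks have ceilings. This gives the second assertion.
\end{proof}

Now let $Z=Z_0\sqcup A$ be as in Example \ref{ex completion}. Each $\ph$-orbit $O\subseteq Z_0$ is a copy of $\Z$ converging anticlockwise to a point $O^+\in A$. Its final segments, including $\varnothing$ and $O$, are indexed by $\Z\cup\{\pm\infty\}$.

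\begin{corollary}\label{cor co-t}
For $Z=Z_0\sqcup A$, the co-t-structures of $\T$ are in bijection with the following data: a locally finite non-crossing partition of $A$ whose blocks are closed under anticlockwise limits, and an arbitrary final segment of each $\ph$-orbit in $Z_0$.
\end{corollary}
\begin{proof}
Let $\Pc$ be as in Theorem \ref{thm co-t}. A non-singleton block which meets $O$ does so in a final segment, and contains $O^+$. So $\Pc$ is determined by these segments and by its restriction to $A$, which has the stated properties.

Conversely, given the data, attach the chosen segment of each $O$ to the block of $O^+$, and leave the remaining points as singletons. This replaces points by intervals, so the partition is non-crossing. An increasing convergent sequence in a block $B$ either stays eventually in one orbit, or has the same limit as an increasing sequence in $B\cap A$. So $B$ has floors. Finally, let $c\colon Z\to A$ collapse each $O$ to $O^+$. If an arc $\gamma$ crosses $B$, then either $B$ meets $c(\gamma)$, or $B\cap A$ crosses $c(\gamma)$. So the partition is locally finite.
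\end{proof}

For finite $A$ both conditions on the partition are automatic, and we recover the alternating non-crossing partitions of \cite[Theorem 9.2]{F}.

\section{Lattice structures}

We return to an arbitrary category $\T$ with a strip model, and order its torsion pairs by inclusion of torsion classes.

\begin{theorem}\label{thm lattice}
The following conditions on $\T$ are equivalent.
\begin{enumerate}
\item The strip is complete.
\item Every precovering subcategory generates a torsion pair.
\item The torsion pairs form a lattice.
\end{enumerate}
When they hold, the lattice operations are
\begin{align*}
(\X,\Y)\wedge(\X',\Y')&=\big(\X\cap\X',(\X\cap\X')^\perp\big),\\
(\X,\Y)\vee(\X',\Y')&=\big({}^\perp(\Y\cap\Y'),\Y\cap\Y'\big).
\end{align*}
\end{theorem}

We treat complete and incomplete strips separately.

\subsection{Complete strips}

Assume that the strip is complete. Then having floors, or ceilings, in all rows and columns is preserved by arbitrary intersections. So each diagram $S$ lies in a smallest Ptolemy set $S^{\uparrow}$ whose rows and columns have floors. It also lies in a smallest Ptolemy set $S^{\updownarrow}$ whose rows and columns have floors and ceilings. We do not impose $G$-invariance in these definitions; it follows from uniqueness.

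\begin{proposition}\label{prop generation}
Let the strip be complete and let $\Sc$ be precovering. Then $S^\uparrow$ and $S^\updownarrow$ are diagrams of torsion classes, and $S^\uparrow$ is the diagram of ${}^\perp(\Sc^\perp)$.
\end{proposition}
\begin{proof}
Let $X$ be either of the two diagrams, and let $t=(a,b)\in M$. By Lemmas \ref{lem precovering} and \ref{lem maximal}, there are maximal elements $p_0,\dots,p_n$ of $X\cap R(t)$ such that each point of $S\cap R(t)$ lies below one of them. Write $p_i=(x_i,y_i)$, with $x_0<\dots<x_n$ and $y_0>\dots>y_n$. Since $S$ contains the boundary corners, $y_0=b$ and $x_n=a$. For $i<n$ put $w_i=(y_{i+1},\s x_i)$ and $Q_i=Q(p_i,p_{i+1})$.

\emph{Step 1.} We have $X\cap H(w_i)=\varnothing$.

Lemma \ref{lem staircase} gives $X\setminus H(w_i)=X\setminus Q_i$. The left side is Ptolemy by Lemma \ref{lem complement}. Each row or column of the right side is obtained from one of $X$ by removing at most an open interval. This preserves closure under suprema, and also closure under infima. No point of $Q_i$ lies below any $p_j$, so $S\subseteq X\setminus Q_i$. The minimality of $X$ now gives $X=X\setminus H(w_i)$.

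\emph{Step 2.} The subcategory $\X$ is a torsion class.

Let $(u,v)\in R(t)$ lie below no $p_j$. Since $y_0=b$ and $x_n=a$, there is $i<n$ with $x_i<u\leq x_{i+1}$, and then $v>y_{i+1}$. So $(u,v)\in(x_i,y_{i+1}]\times(y_{i+1},\s x_i]=H(w_i)$, and $(u,v)\notin X$ by Step 1. Thus the $p_j$ are cofinal in $X\cap R(t)$, and $\X$ is precovering. It is extension-closed by Proposition \ref{prop ptolemy}.

\emph{Step 3.} If $X=S^\uparrow$, then $\X={}^\perp(\Sc^\perp)$.

The diagram of ${}^\perp(\Sc^\perp)$ is an intersection of sets $\ovl M\setminus H(w)$. These are Ptolemy, and their rows and columns have floors. So $\Sc\subseteq\X\subseteq{}^\perp(\Sc^\perp)$. Therefore $\X^\perp=\Sc^\perp$, and $\X={}^\perp(\X^\perp)={}^\perp(\Sc^\perp)$.
\end{proof}

\subsection{Incomplete strips}

\begin{lemma}\label{lem meets}
For any strip, if a family of torsion classes has a greatest lower bound, then this bound is the intersection of the family.
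\end{lemma}
\begin{proof}
The intersection $X$ is Ptolemy. It is the union of the diagrams $X\cap\Gamma$ for finite grids $\Gamma$. These are torsion classes by Lemma \ref{lem grids} and Proposition \ref{prop ptolemy}, so a greatest lower bound contains them all.
\end{proof}

\begin{proposition}\label{prop gap}
If the strip is not complete, then some two torsion classes have no greatest lower bound, and some two have no least upper bound.
\end{proposition}
\begin{proof}
Choose a gap and $c\in L^-$ with $\s c\in L^+$. If $G$ is non-trivial, increase $c$ so that also $\rho c\in L^+$; this is possible as $\rho$ is archimedean. Choose $d\in L^+$ with $d<\s c$, and with $d<\rho c$ if $G$ is non-trivial.

Let $U=L^-\cap[c,d)$. The set $L^+\cap[c,d)$ contains a strictly decreasing coinitial sequence indexed by a limit ordinal. Splitting it into terms of even and of odd index gives disjoint coinitial subsets $V_1$ and $V_2$. Every non-empty subset of $V_i$ has a greatest element, so $U\cup V_i$ has floors. By Lemma \ref{lem grids}, the grids $X_i=\Gamma(U\cup V_i,\{d\})$ are torsion classes.

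The $\rho$-translates of $[c,d]$ are disjoint. Hence the row $\{x\mid(x,d)\in X_1\cap X_2\}$ meets $[c,d)$ in $U$ and at most one further point, which is a translate of $\psi d$ in case (c). This row has no floor at sufficiently small elements of $L^+$. So $X_1\cap X_2$ is not a torsion class by Theorem \ref{thm torsion}, and Lemma \ref{lem meets} gives the first assertion. The second follows by Remark \ref{rem duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lattice}]
Proposition \ref{prop generation} shows that (1) implies (2). If $(\X,\Y)$ and $(\X',\Y')$ are torsion pairs, then $\add(\X\cup\X')$ is precovering and has right orthogonal $\Y\cap\Y'$. So (2) implies that joins exist and are given by the stated formula. Since (1) is self-dual, it also implies the formula for meets, and hence (3). If (1) fails, then some join does not exist by Proposition \ref{prop gap}, so (2) and (3) both fail.
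\end{proof}

\subsection{Sublattices and infinite meets}

\begin{corollary}\label{cor sublattices}
Let the strip be complete.
\begin{enumerate}
\item The t-structures and the co-t-structures are sublattices of the lattice of torsion pairs.
\item The functorially finite extension-closed subcategories form a lattice under inclusion, and the thick ones form a sublattice of it.
\end{enumerate}
\end{corollary}
\begin{proof}
For an automorphism $\tau$ of any lattice, the elements with $\tau x\leq x$ form a sublattice. Taking $\tau=\Sigma^{\pm1}$ gives (1), and reduces (2) to its first assertion.

Let $\X$ and $\X'$ be functorially finite and extension-closed. Their intersection is precovering by Theorem \ref{thm lattice} and preenveloping by its dual, so it is their meet. The diagram $(X\cup X')^\updownarrow$ is functorially finite and extension-closed by Proposition \ref{prop generation} and its dual. Any functorially finite extension-closed subcategory is Ptolemy, with floors and ceilings in all rows and columns, by Theorem \ref{thm torsion} and its dual. So $(X\cup X')^\updownarrow$ is the join.
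\end{proof}

Completeness cannot be dropped from (1): in $\C_{\id}(Z)$ every torsion pair is both a t-structure and a co-t-structure, so Proposition \ref{prop gap} applies to these.

In $\ovl\C_m$ the recollements form a sublattice of the co-t-structures \cite[Section 10]{F}. This can fail when there are infinitely many accumulation points.

\begin{example}
In a polygon without gaps, let $z_1>z_2>\cdots$ be distinct fixed points converging to $z$. Take the partition with non-singleton blocks $\{z_{2n-1},z_{2n}\}$, and the one with non-singleton blocks $\{z_{2n},z_{2n+1}\}$. Both give recollements by Theorem \ref{thm co-t}. Their join as co-t-structures has the single non-singleton block $\{z_1,z_2,\dots\}$, which does not have ceilings. For their join as recollements one must add $z$ to this block.
\end{example}

\begin{proposition}\label{prop complete lattice}
Let $(Z,\ph)$ be a polygon without gaps. Its lattice of torsion pairs is complete if and only if $L$ has no bounded strictly increasing infinite sequence, or no bounded strictly decreasing infinite sequence. In particular the lattice of torsion pairs of $\ovl\C_m$ is not complete.
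\end{proposition}
\begin{proof}
If one kind of sequence is absent, then (LF) is void. The Ptolemy condition and (F) are preserved by arbitrary intersections, so the lattice is complete.

Otherwise let $(x_n)_{n\geq0}$ strictly increase to $\xi$, and let $(y_n)_{n\geq0}$ strictly decrease to $\eta$. Translating one sequence by a power of $\theta$, we may assume that $\xi\leq\eta<\theta\xi$. Dropping initial terms, we may assume that $y_0<\theta x_0$. The arcs $\gamma_n=\{x_n,y_n\}$, for $n\geq1$, are then pairwise disjoint and non-crossing, and they all cross $\{x_0,\xi\}$. For each $k$, the blocks $\gamma_1,\dots,\gamma_k$ and $\{\xi\}\cup\bigcup_{n>k}\gamma_n$ define a torsion class by Theorem \ref{thm families}. The intersection of these classes has the blocks $\gamma_n$ for $n\geq1$, and violates (B2). By Lemma \ref{lem meets} they have no meet.
\end{proof}

\subsection{Categories without a strip model}\label{section abstract}

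Now let $\T$ be any triangulated category as in Section \ref{section background}. A \emph{chain} is a direct system of indecomposable objects indexed by a limit ordinal. Colimits are meant in the ordinary categorical sense.

\begin{theorem}\label{thm abstract}
If every chain in $\T$ has a colimit, then every precovering subcategory of $\T$ generates a torsion pair. If every chain in $\T^{\mathrm{op}}$ also has a colimit, then the torsion pairs of $\T$ form a lattice, with the operations of Theorem \ref{thm lattice}.
\end{theorem}

The proof discards irrelevant direct summands along an iteration, as does the refined truncation algorithm of \cite{BPP}. Its last step is the usual argument for Wakamatsu's lemma.

\begin{proof}
The second assertion follows from the first and its dual, as in the proof of Theorem \ref{thm lattice}. Let $\Sc$ be precovering, put $\X={}^\perp(\Sc^\perp)$, and fix $t\in\T$. The subcategory $\X$ is closed under extensions and under colimits of chains.

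For indecomposable $x\in\X$, let $r(x)\subseteq\Hom(x,t)$ consist of the composites $x\to v\to t$ with $v\in\X$ and $x\to v$ a radical morphism. For one $x$ in each isomorphism class, lift a basis of $\Hom(x,t)/r(x)$ over the division ring $\End(x)/\rad\End(x)$. This gives a family $g_j\colon x_j\to t$, with $j\in J$. For finite $J'\subseteq J$ let $g_{J'}\colon x_{J'}=\bigoplus_{j\in J'}x_j\to t$ be the induced morphism. Let $I(x)\subseteq\Hom(x,t)$ be the subspace of morphisms factoring through some $g_{J'}$. By construction, $\Hom(x,t)=I(x)+r(x)$ for indecomposable $x\in\X$. Moreover, a morphism $e$ from an object of $\X$ to $x_{J'}$ with $g_{J'}e=0$ is radical.

\emph{Step 1.} Every morphism from $\X$ to $t$ factors through some $g_{J'}$.

Otherwise there are an indecomposable $u_0\in\X$ and a non-zero linear form $\lambda$ on $\Hom(u_0,t)$ vanishing on $I(u_0)$. Call $f\colon u_0\to u$ \emph{good} if $\lambda(hf)\neq0$ for some $h\colon u\to t$. The identity of $u_0$ is good. If $f$ is good, so is its component in some indecomposable summand of $u$. By transfinite recursion we construct a direct system $f_{\beta\alpha}\colon u_\alpha\to u_\beta$ of indecomposables of $\X$, with each $f_{\alpha0}$ good and each $f_{\alpha+1,\alpha}$ radical.

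Given $u_\alpha$, choose $h$ with $\lambda(hf_{\alpha0})\neq0$. Subtracting an element of $I(u_\alpha)$, we may assume that $h\in r(u_\alpha)$. So there is a radical morphism $e\colon u_\alpha\to v$ in $\X$ with $ef_{\alpha0}$ good. Projecting to a suitable summand of $v$ defines $u_{\alpha+1}$.

At a limit ordinal $\beta$, the sets $\{h\colon u_\alpha\to t\mid\lambda(hf_{\alpha0})=1\}$, for $\alpha<\beta$, form an inverse system of non-empty finite-dimensional affine spaces. Its limit is non-empty by linear compactness. Hence the morphism from $u_0$ to the colimit of $(u_\alpha)_{\alpha<\beta}$ is good, and projecting to a suitable summand defines $u_\beta$.

Since $\T$ is essentially small, some isomorphism class occurs infinitely often among the $u_\alpha$. The transition maps between these occurrences are radical, and the radical of a finite-dimensional algebra is nilpotent. So $f_{\alpha0}=0$ for some $\alpha$, although it is good. This contradiction proves Step 1.

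\emph{Step 2.} If $g_{J_0}=he$ with $e\colon x_{J_0}\to v$ and $v\in\X$, then $e$ is a split monomorphism.

By Step 1, $h=g_{J_1}e'$ for some finite $J_1\supseteq J_0$. Let $\iota\colon x_{J_0}\to x_{J_1}$ be the inclusion. Then $g_{J_1}(e'e-\iota)=0$, so $e'e-\iota$ is radical. Hence $e'e$ is a split monomorphism, and so is $e$.

\emph{Step 3.} There is a triangle $x\to t\to y\to\Sigma x$ with $x\in\X$ and $y\in\Sc^\perp$.

By Step 1, an $\Sc$-precover of $t$ factors through some $g=g_{J_0}$. Put $x=x_{J_0}$ and complete $g$ to a triangle $x\to t\to y\to\Sigma x$. Let $f\colon s\to y$ with $s\in\Sc$. Complete the composite $s\to y\to\Sigma x$ to a triangle $x\to v\to s\to\Sigma x$. Then $v\in\X$, and a morphism between the two triangles shows that $g$ factors through $x\to v$. By Step 2 the second triangle splits, so the composite $s\to\Sigma x$ is zero. Thus $f$ lifts to a morphism $s\to t$. This factors through $g$, and therefore $f=0$.
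\end{proof}

For the categories of polygons, the hypothesis of Theorem \ref{thm abstract} is also necessary for the lattice property.

\begin{corollary}
Suppose that $\T$ has a strip model, and that the $\Hom$-spaces between indecomposables have dimension at most one. Then the conditions of Theorem \ref{thm lattice} hold if and only if every chain in $\T$ has a colimit.
\end{corollary}
\begin{proof}
One implication is Theorem \ref{thm abstract}. For the other, let the strip be complete, and consider a chain $f_{\beta\alpha}\colon u_\alpha\to u_\beta$. If for each $\alpha$ some $f_{\beta\alpha}$ vanishes, the colimit is zero. Otherwise, after discarding an initial segment, all the $f_{\beta\alpha}$ are non-zero. Write $u_\alpha=E_{p_\alpha}$ with $p_0\in H(p_\alpha)$. By (M2), $p_\alpha\in H(p_\beta)$ for $\alpha\leq\beta$. Let $p\in\ovl M$ be the componentwise supremum of the $p_\alpha$.

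Hammocks are products of intervals of the form $(c,d]$. So $p\in H(q)$ if and only if $p_\alpha\in H(q)$ for all large $\alpha$. By (M1) and (M2), the space $\varprojlim\Hom(u_\alpha,E_q)$ is therefore one-dimensional if $p\in H(gq)$ for some $g\in G$, and zero otherwise. If $p\in\partial M$, the colimit is zero. If $p\in M$, there is a non-zero cocone to $E_p$. By (M2) it induces an isomorphism $\Hom(E_p,E_q)\to\varprojlim\Hom(u_\alpha,E_q)$ for every $q$, so $E_p$ is the colimit.
\end{proof}

\end{document}
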